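\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\defn#1{\textit{\textbf{#1}}}
\let\epsilon\varepsilon

\title{Finding Three Closed Quasigeodesics on Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \defn{closed quasigeodesic} is a loop on a polyhedron that never has an angle greater than $\pi$ on either side. Pogorelov's theorem of 1949 promises three non-self-intersecting ones on every convex polyhedron, but does not say where they are. Published algorithms find one, and either allow self-intersections or take exponential time.
We prove that the three curves can be chosen to pass through exactly three vertices, exactly two vertices, and at most one vertex. We then find all three in pseudopolynomial time $(nL/\epsilon\ell)^{O(1)}$ on the real RAM, where $n$ is the number of vertices, $\epsilon$ the least curvature, $L$ the longest edge length, and $\ell$ the least feature size of a face. The first two curves are stable under small errors, so we can also find them in pseudopolynomial time on the word RAM, however many square roots the input involves. The existence proof is combinatorial, and it also yields three closed quasigeodesics, in the sense of Chartier and de Mesmay, on every nonconvex polyhedral sphere.
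\end{abstract}

\section{Introduction}

A \defn{geodesic} is a locally shortest path. Birkhoff \cite{Bir} used a minimax argument to find a closed geodesic on every smooth sphere. Lyusternik and Schnirelmann \cite{LS} applied minimax to families of circles to obtain three that do not intersect themselves; their proof was completed later \cite{Bal}.

On a convex polyhedron, a geodesic cannot pass through a vertex, and non-self-intersecting closed geodesics usually do not exist. The substitute is a \defn{quasigeodesic}: a path that is straight away from the vertices and has angle at most $\pi$ on both sides at each vertex it visits. Pogorelov \cite{Pog} deduced from the smooth theorem that every convex polyhedron has three non-self-intersecting closed quasigeodesics. His count allows a \defn{doubled segment}, which runs from one sharp vertex to another and back, and we use the same convention.

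In 1990, O'Rourke and Wyman asked for an efficient algorithm to find even one such curve; see \cite[Open Problem 24.24]{DO}. Demaine, Hesterberg, and Ku \cite{DHK} find a closed quasigeodesic in pseudopolynomial time on the real RAM. Their curve may intersect itself, and on the word RAM their running time is exponential in the number of distinct square roots in the input. Chartier and de Mesmay \cite{CdM} find a non-self-intersecting one, in time exponential in $n$ and $L/\ell$. The shortening heuristic of Sharp and Crane \cite{SC} comes with no such guarantee.

Two obstacles stand in the way of following geodesics from each vertex and trying all combinations. First, a cone of geodesics splits at every vertex it meets, so there may be too many cones. Second, deciding on which side of a vertex a geodesic passes may require the sign of a long radical expression. Both obstacles come from geodesics that pass very close to vertices, so we need to know that the curves we seek can stay away from them.

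Little is known about what Pogorelov's curves look like. O'Rourke and V\^ilcu \cite{OV} showed that every non-isosceles tetrahedron has non-self-intersecting closed quasigeodesics through one, two, and three vertices. The cube has none through just one vertex, although it has closed geodesics; see \cite{Cube}. We show that this pattern holds in general.

\subsection{Our Results}

Let $P$ be a convex polyhedron with $n\ge4$ vertices. We use the parameters of \cite{DHK}: $\epsilon$ is the least curvature (angle deficit) of a vertex, $L$ is the greatest edge length, and $\ell$ is the least distance, inside a face, from a vertex to an edge not containing it.

\begin{theorem}\label{thm:main}
Every convex polyhedron has non-self-intersecting closed quasigeodesics $Q_1,Q_2,Q_3$ such that $Q_1$ passes through at most one vertex, $Q_2$ through exactly two, and $Q_3$ through exactly three. Only $Q_2$ can be a doubled segment. Moreover:
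\begin{enumerate}[label=(\roman*)]
\item All three can be found in $(nL/\epsilon\ell)^{O(1)}$ time on the real RAM.
\item If $P$ has $b$-bit rational coordinates, then $Q_2$ and $Q_3$ can be found in $(b\,nL/\epsilon\ell)^{O(1)}$ time on the word RAM.
\end{enumerate}
\end{theorem}

In (ii) the output is exact: it lists the vertices visited and the edges crossed. Part (i) makes Pogorelov's theorem constructive for polyhedra, and in particular answers the first question of \cite[Open Problem~2]{DHK}. Part (ii) answers \cite[Open Problem~4]{DHK}, which asks for any closed quasigeodesic in pseudopolynomial word-RAM time. Our bounds are not polynomial in the input size, and the exponents are large.

Section~\ref{sec:exist} proves existence, together with a polynomial lower bound on the distance from $Q_2$ and $Q_3$ to the other vertices. It does not use the smooth theorem. It also gives three curves on every polyhedral sphere (Theorem~\ref{thm:nonconvex}), where \cite{CdM} gave one. Sections~\ref{sec:real} and~\ref{sec:word} give the algorithms.

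The families of circles in our proof are those of Lyusternik and Schnirelmann. Cancelling cells against each other follows the spirit of discrete Morse theory \cite{For}. Shortening a curve by moving it across a vertex is also the basic move in \cite{SC,CdM}, and following cones through an unfolding goes back to \cite{MMP} and is central in \cite{DHK}.

\section{Existence with Clearance}\label{sec:exist}

Let $S$ be the surface of $P$ and $V$ its vertex set. Scale so that $\ell=1$. Then the open unit ball around a vertex is a flat cone that meets only the edges at that vertex. The curvatures sum to $4\pi$, so $\epsilon\le\pi$. Put
\[
W=3n^2L,\qquad \mu=\frac{\epsilon}{100W},\qquad \lambda=\mu^{69}.
\]
Thus $W\ge48$, $\mu<1/400$, and $W\mu<1/30$.

A \defn{connection} is a geodesic between two vertices, possibly equal, with no vertex in its interior. It is \defn{$\rho$-clear} on one side if no perpendicular of length at most $\rho$, drawn to that side from an interior point, ends at a vertex.

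\begin{theorem}\label{thm:clear}
\begin{enumerate}[label=(\alph*)]
\item For $k=2$ and $k=3$, there is a non-self-intersecting closed quasigeodesic of length at most $W$ through exactly $k$ vertices. Its $2k$ angles are at most $\pi-\lambda$, and its $k$ connections are $\lambda$-clear on both sides. For $k=3$ it is embedded.
\item There is a connection $\sigma$ of length at most $W$ that is $\lambda$-clear on one side and has one of two properties. Either $\sigma$ is itself an embedded closed quasigeodesic, or every geodesic parallel to $\sigma$ on that side, at distance in $(0,\lambda]$, is an embedded closed geodesic of length at most $W$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

We sort embedded closed curves into cells according to how they wind among the vertices. A curve through $k$ vertices gives a cell of dimension $k$, whose height is the length of the curve when pulled taut. Circles give nontrivial cycles of dimensions $1$, $2$, and $3$. We push each cycle as low as possible and examine a highest cell.

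Suppose that its taut curve passes very near another vertex. Moving the curve onto that vertex costs almost nothing, and moving it across gains about $\epsilon^2$. We show that this move can be made on all neighboring cells at once, which lowers the cycle. An angle close to $\pi$ or larger is treated in the same way, after letting go of its vertex. What survives is a quasigeodesic with clearance.

\subsection{Cells and Taut Curves}

\begin{definition}
The \defn{pins} of an embedded closed curve on $S$ are the vertices on it. A \defn{$k$-cell} is a class of unoriented embedded closed curves with $k$ pins, up to isotopies of $S$ that fix $V$. To \defn{release} a pin is to push the curve slightly off it, to one side or the other. The $2k$ resulting cells are the \defn{facets}. We write $q\succeq m$ if $m$ comes from $q$ by zero or more releases.
\end{definition}

The pins cut a curve into \defn{arcs}. Homotopic systems of disjoint embedded arcs are isotopic \cite[\S1.2]{FM}, so a cell with pins is determined by the homotopy classes of its arcs in $S\setminus V$.

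Let $X$ be the metric completion of the universal cover of $S\setminus V$. We call the added points \defn{cusps}. Distinct cusps are at distance at least $1$. The directions at a cusp form a line, so angles there can be arbitrarily large, and a path through a cusp is locally shortest exactly when its angle is at least $\pi$. The space $X$ is simply connected and piecewise Euclidean, and its links contain no loop shorter than $2\pi$. Hence it is CAT(0) \cite[Chapter~II.5]{BH}. In particular, geodesics are unique and balls are convex. We need two quantitative facts.

\begin{lemma}\label{lem:cat}
\begin{enumerate}[label=(\roman*)]
\item If geodesics of lengths $a$ and $b$ in $X$ leave a point at an angle at least $\pi-\eta$, where $0\le\eta\le\pi$, then their far ends are at distance at least $(a+b)\cos(\eta/2)\ge(a+b)(1-\eta^2/8)$.
\item Suppose that a path of length $d+\Delta\le M$ joins two points at distance $d$. Then its point at arclength $t$ is within $\sqrt{M\Delta}$ of the point of the geodesic at arclength $\min\{t,d\}$.
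\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the CAT(0) law of cosines bounds the squared distance below by $a^2+b^2+2ab\cos\eta\ge(a+b)^2\cos^2(\eta/2)$. For (ii), the case $t\ge d$ is clear. Otherwise put $s=t/d$. The CAT(0) inequality bounds the squared distance above by
\[
(1-s)t^2+s(d+\Delta-t)^2-s(1-s)d^2=2s(1-s)d\Delta+s\Delta^2\le M\Delta.\qedhere
\]
\end{proof}

Let $q$ be a cell with at least one pin. Lift each arc to $X$, replace it by the geodesic with the same ends, and project back to $S$. The result is the \defn{taut curve} $\tau(q)$, and its length is the \defn{height} $h(q)$. Releasing a pin cannot increase the height. A taut curve is a chain of connections. It may touch vertices that are not pins, and may do so several times.

\begin{lemma}\label{lem:approx}
If $h(q)>0$, then $q$ contains curves whose lifted arcs converge uniformly to those of $\tau(q)$. Away from the vertices, they are straight and their directions converge as well.
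\end{lemma}

\begin{proof}
Write the metric near each vertex as $dt^2+t^2d\theta^2$. Delete the disk $t<r/2$. On $r/2\le t\le r$ use $dt^2+f(t)^2d\theta^2$, where $f$ is convex, $f(t)=t$ near $r$, and $f'(r/2)=0$. The new surface has nonpositive curvature and geodesic boundary.

Replace each arc of $q$ by a shortest homotopic arc with ends on the boundary. By the standard bigon argument \cite{FHS}, these arcs are embedded, and are disjoint unless they coincide. If two coincide, use two parallel copies. Extend the arcs radially to the pins. Since $f(t)\ge t$, the resulting curve has length at most $h(q)+O(r)$ on $S$. Let $r\to0$ and apply Lemma~\ref{lem:cat}(ii).
\end{proof}

Given a taut curve $\tau$, choose $R\in[1/4,1/3]$ such that $\tau$ is tangent to no circle of radius $R$ around a vertex. Let $D_v$ be the disk of radius $R$ around $v$; these disks are disjoint. Choose a curve $\gamma$ from Lemma~\ref{lem:approx}. We always take it so close to $\tau$ that it crosses the circles in the same sequence, and that all strict inequalities below hold for it too.

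A \defn{passage} at $v$ is a component of $\gamma\cap D_v$. We measure lengths, distances, and angles of passages on the corresponding pieces of $\tau$. If $v$ is a pin, the passage through $v$ splits $D_v$ into two sectors. Their angles, which may be $0$, are the two \defn{angles at the pin}, and they sum to at most $2\pi-\epsilon$. A release moves the curve into one of the two sectors.

Any other passage cuts off an interval of $\partial D_v$ on the side away from $v$. The angle of this interval is the \defn{angle} of the passage. If the passage is at distance $d>0$ from $v$, this angle is $2\arccos(d/R)$. If $d=0$, it is at least $\pi$. In both cases,
\begin{equation}\label{eq:angle}
\text{angle}\ \ge\ \pi-4\pi d .
\end{equation}

\subsection{Cycles}

A \defn{$k$-chain} is a finite sum of $k$-cells modulo $2$. The boundary $\partial$ of a cell is the sum of its $2k$ facets. Releases at different pins commute, so $\partial\partial=0$. A \defn{cycle} is a chain with boundary zero. The height of a chain is the greatest height of its cells.

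\begin{lemma}\label{lem:cycles}
For $k=1,2,3$, there is a $k$-cycle $z_k$ of height at most $W$ that is not a boundary.
\end{lemma}

\begin{proof}
Identify $S$ with $\mathbb R^2\cup\{\infty\}$ by a straight-line drawing of the edge graph of $P$. Perturb it so that no two vertices lie on a vertical line, no three are collinear, and no four are cocircular. Let $z_3$ be the sum of the circles through three vertices, $z_2$ the sum of the lines through two vertices, and $z_1$ the sum of the vertical lines through one vertex.

The circles through two given vertices form a closed one-parameter family, which the other vertices cut into intervals. Each interval lies in one $2$-cell, and contributes it to $\partial z_3$ twice, once from each end. This accounts for all facets, so $\partial z_3=0$. The lines through one vertex show in the same way that $\partial z_2=0$. The vertical lines show that $\partial z_1=0$, because the far left and far right lines lie in the same cell.

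Fix a set of $k$ vertices. A boundary contains an even number of cells with exactly these pins, since facets with the same pins come in pairs. But $z_k$ contains one such cell, so it is not a boundary.

Each of our curves crosses each edge at most twice, so it consists of at most $6n$ pieces, each inside a face. Straightening the pieces gives a homotopic curve. A face has diameter at most $nL/2$, so the height is at most $W$.
\end{proof}

There are finitely many connections of length at most $W$, and hence finitely many heights up to $W$. So among the cycles $z_k+\partial y$ we can choose one of least height $H$, and, subject to that, with the fewest cells of height $H$. We call it \defn{optimal}.

We claim that $1\le H\le W$. A nonzero height is at least $1$. A cell of height $0$ has a single pin $v$ and bounds a disk with no vertex inside, and there is just one such cell for each $v$. Its boundary contains a small circle around $v$, so no nonempty sum of these cells is a cycle. This proves the claim.

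\subsection{Lowering a Cycle}

Fix $k\in\{1,2,3\}$ and an optimal $k$-cycle $z$ of height $H$.

\begin{definition}
A \defn{guide} consists of a cell $m$, a taut curve $\tau$ of length $0<|\tau|\le H$, and a number $\eta\in(0,\epsilon]$. There are two kinds.
\begin{itemize}
\item In a \defn{pinned guide}, $m$ has a pin, $\tau=\tau(m)$, and all angles at the pins are at most $\pi-\eta$.
\item In a \defn{free guide}, $\tau$ is the taut curve of a $1$-cell, $m$ comes from that cell by releasing the pin into an angle greater than $\pi-\epsilon/4$, and $\eta=\epsilon$.
\end{itemize}
\end{definition}

Fix a guide, and let $\gamma$ be a curve in $m$ close to $\tau$, as above. For a free guide, this means that we push the curve of Lemma~\ref{lem:approx} slightly off its pin. A \defn{lift} of $\gamma$ is a component of the preimage of $\gamma\setminus V$ in the universal cover. Every lift is a properly embedded line, so it separates the cover.

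For a pinned guide, a lift runs along a geodesic between two cusps. For a free guide, a lift is periodic under a deck transformation $g$, and runs along a broken geodesic with one corner per period. In both cases we call this path the corresponding lift $\tilde\tau$ of $\tau$.

\begin{lemma}\label{lem:once}
Let $\tilde D$ be the ball of radius $R$ around a cusp. Each lift of $\gamma$ has at most one passage in $\tilde D$.
\end{lemma}

\begin{proof}
For a pinned guide this follows from the convexity of $\tilde D$. Suppose that a lift of a free guide has two passages in $\tilde D$. We first find two that are at most one period apart. If $g\tilde D=\tilde D$, take any passage and its image under $g$. Otherwise $\tilde D$ and $g\tilde D$ are disjoint. Join points $x<y$ on different passages by a path in $\tilde D$ whose interior avoids the lift. This path and its image under $g$ are disjoint and lie on the same side of the lift. So their ends do not interleave, which forces $y<gx$.

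Thus $\tilde\tau$ leaves $\tilde D$ and returns after at most one corner. By convexity there is such a corner outside $\tilde D$. It is a cusp, so its distance from $\tilde D$ is at least $1-R\ge2R$. Its angle exceeds $3\pi/4$. By Lemma~\ref{lem:cat}(i), the points of exit and return are more than $2R$ apart, which is impossible.
\end{proof}

Now fix $\rho$ with $0\le\rho\le\eta^2/400$. A passage at $w$ is \defn{close} if $w$ is not a pin of $m$ and the passage is within distance $\rho$ of $w$. Let $N$ be the set of vertices that have a close passage. By \eqref{eq:angle} and the definition of a free guide, every close passage has angle greater than $\pi-\epsilon/4$.

Call a passage at $w$ \defn{exposed} if no other passage separates it from $w$ in $D_w$. \emph{Each $w\in N$ has exactly one exposed close passage.} There is one, because a passage that separates $w$ from a close passage is also close. There cannot be two, because they would cut off disjoint intervals of $\partial D_w$ with total angle above $2\pi-\epsilon/2$. For $A\subseteq N$, let $m+A$ be the cell obtained from $\gamma$ by pulling the exposed close passage at each $w\in A$ onto $w$, inside $D_w$.

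Any cell $q\succeq m$ can be obtained by pulling $\gamma$ onto the extra pins of $q$ along disjoint paths whose interiors avoid $\gamma$. We call these paths \defn{fingers}. Along a lift of $\gamma$, the lifted fingers lead to a sequence of cusps, and $\tau(q)$ lifts to the broken geodesic through them. We say that $q$ \defn{$\rho$-follows} the guide if, for each lift, these cusps can be matched in order with points of $\tilde\tau$ at distance at most $\rho$.

\begin{lemma}\label{lem:follow}
If $q$ $\rho$-follows the guide, then $q=m+A$ for some $A\subseteq N$.
\end{lemma}

\begin{proof}
Let $A$ be the set of extra pins of $q$. Consider a finger from a lift $\tilde\gamma$ to a cusp $\tilde w$. The point matched with $\tilde w$ lies on a close passage of $\tilde\gamma$ at $\tilde w$.

Suppose that this passage is not exposed. Then another lifted passage separates it from $\tilde w$ within the ball around $\tilde w$. By Lemma~\ref{lem:once}, that passage belongs to a different lift, which meets the ball nowhere else. So this other lift separates $\tilde w$ from $\tilde\gamma$ in the whole cover. But the finger joins them without meeting it, a contradiction.

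Therefore $q$ and $m+A$ visit the same cusps in the same order along each lift. Their arcs are homotopic, so the cells are equal.
\end{proof}

\begin{lemma}\label{lem:low}
If $m+A$ has dimension $k+1$, then
\[
\partial(m+A)=\sum_{w\in A}\bigl(m+(A\setminus\{w\})\bigr)+(\text{cells of height less than }H).
\]
\end{lemma}

\begin{proof}
Releasing $w\in A$ back to its original side gives the displayed terms. For each other facet, we build a homotopic curve from $\tau$. It need not be embedded. We reach the at most three pins in $A$ that remain by detours of length at most $2\rho$ each. In the disk of the released pin we use a chord, as follows.

If a pin of $m$ is released, we replace two radii at an angle at most $\pi-\eta$ by their chord. This saves at least $2R(1-\cos(\eta/2))\ge\eta^2/20$.

If $w\in A$ is released to the far side, we replace its exposed close passage by the chord on the other side of $w$. The passage has length at least $2R-2\rho$. The chord subtends an angle of at most $(2\pi-\epsilon)-(\pi-\epsilon/4)=\pi-3\epsilon/4$. This saves at least $\epsilon^2/40-2\rho$.

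In both cases the height is at most $|\tau|+8\rho-\eta^2/40<H$.
\end{proof}

Let $Z$ be a set of cells $q\succeq m$ of $z$. Call $Z$ \defn{closed} if every $(k-1)$-cell $p\succeq m$ is a facet of an even number of members of $Z$. \emph{The set of all cells $q\succeq m$ of $z$ is closed.} This follows from $\partial z=0$, once we know that the facets of a $k$-cell are distinct. Since $k<n$, some vertex $x$ is not a pin. The two releases of a pin put it on the same side as $x$ and on the opposite side, so they are indeed distinct.

\begin{lemma}\label{lem:lower}
Suppose that $Z$ is closed, contains a cell of height $H$, and consists of cells that $\rho$-follow the guide. Then $N=\emptyset$. In particular, the guide is pinned and $Z=\{m\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:follow}, $Z=\{m+A:A\in\mathcal A\}$ for a family $\mathcal A$ of subsets of $N$, all of the same size. As $Z$ is closed, every subset with one element fewer lies in an even number of them. Suppose that $w\in N$, and put
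\[
y=\sum_{A\in\mathcal A,\ w\notin A}\bigl(m+(A\cup\{w\})\bigr).
\]
Apply Lemma~\ref{lem:low}. Deleting $w$ gives each member of $\mathcal A$ that avoids $w$ once. Deleting another element gives sets $B\cup\{w\}$, each as often as $B$ lies in a member that avoids $w$. By the evenness property, this number is odd exactly when $B\cup\{w\}\in\mathcal A$.

So $\partial y$ is the sum of $Z$ and cells of height less than $H$. Then $z+\partial y$ has height at most $H$, and has fewer cells of height $H$ than $z$. This contradicts optimality, so $N=\emptyset$. Finally, for a free guide the released pin belongs to $N$.
\end{proof}

\begin{lemma}\label{lem:sharp}
Let $c$ be a cell of $z$ of height $H$ whose angles are at most $\pi-\eta$, where $0<\eta\le\epsilon$. Then $\tau(c)$ is a closed quasigeodesic through exactly $k$ vertices, and its connections are $(\eta^2/400)$-clear on both sides. It is embedded, unless $k=2$ and it is a doubled segment.
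\end{lemma}

\begin{proof}
Use $c$ as a pinned guide, with $\rho=\eta^2/400$ and $Z=\{c\}$. Lemma~\ref{lem:lower} gives $N=\emptyset$. At a pin, any passage other than the pinned one lies in one of the two sectors. Its angle is then at most $\pi-\eta$, so its distance exceeds $\rho$ by \eqref{eq:angle}. Thus each arc of $\tau(c)$ is a single connection, $\rho$-clear on both sides.

By Lemma~\ref{lem:approx}, these connections have no transversal crossings. Connections that meet tangentially are equal. That is possible only for the two arcs of a $2$-cell.
\end{proof}

\subsection{Full Proof}

\begin{proof}[Proof of Theorem~\ref{thm:clear}]
Define $\eta_1=\mu^7$, $\rho_j=\mu\eta_j^2$, and $\eta_{j+1}=\mu\rho_j$. Then $\rho_j\le\eta_j^2/400$ and $\rho_3=\lambda$.

Start with a cell $c$ of $z$ of height $H$. While the current cell has $j\ge2$ pins and an angle greater than $\pi-\eta_j$, release that pin into that angle. By Lemma~\ref{lem:cat}(i), this lowers the height by at most $W\eta_j^2/8$. We stop at a cell $m'$ with $j\ge1$ pins and
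\begin{equation}\label{eq:gap}
0\le H-h(m')\le W\eta_{j+1}^2/4 .
\end{equation}
Let $\tau=\tau(m')$.

\paragraph{Case 1: All angles of $m'$ are at most $\pi-\eta_j$.}
Then $m'$ is a pinned guide. Let $q\succeq m'$ be a cell of $z$. Over each arc of $m'$, the broken geodesic of $q$ is longer than the geodesic by at most $H-h(m')$. By \eqref{eq:gap} and Lemma~\ref{lem:cat}(ii), $q$ follows the guide at distance at most $W\eta_{j+1}/2<\rho_j$. Apply Lemma~\ref{lem:lower} to the set of all such $q$, which includes $c$. It gives $c=m'$. Lemma~\ref{lem:sharp} now proves (a) if $k\ge2$, and the first alternative of (b) if $k=1$.

\paragraph{Case 2: $m'$ has one pin $v$, with an angle $\varphi>\pi-\eta_1$.}
Release $v$ into this angle to get a free guide $m$. Orient $\gamma$ so that $v$ is on its left. Fix a lift $\tilde\gamma$, with period $g$ and broken geodesic $\tilde\tau$, and a corner $\tilde v$ of $\tilde\tau$.

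For a cell $q\succeq m$ of $z$, let $\tilde\tau_q$ be the corresponding $g$-periodic lift of $\tau(q)$. By Lemma~\ref{lem:approx}, it is a limit of lifts $\tilde\gamma_q$ of curves in $m$. Each $\tilde\gamma_q$ has the same cusps on its left as $\tilde\gamma$.

Suppose that points $x\in\tilde\tau_q$ and $y\in\tilde\tau$ are at distance at most $\delta\le1$. Compare two paths from $y$ to $gy$. The first runs along $\tilde\tau$. The second goes to $x$, runs along $\tilde\tau_q$ to $gx$, and then goes to $gy$. Both have length at most $H+2\delta\le2W$. By Lemma~\ref{lem:cat}(i), the distance from $y$ to $gy$ is at least $|\tau|-W\eta_1^2/8$. By \eqref{eq:gap} and Lemma~\ref{lem:cat}(ii), applied to both paths, $q$ follows the guide at distance at most
\begin{equation}\label{eq:radius}
2\sqrt{2W\bigl(W\eta_1^2/4+2\delta\bigr)} .
\end{equation}
This is less than $\mu^2$ for $\delta=2\mu^6$, and less than $\mu^6$ for all small enough $\delta$.

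\paragraph{Case 2.1: Some passage within $\mu^6$ of its vertex has that vertex on its right.}
By Lemma~\ref{lem:once}, there is a cusp $\tilde w$ to the right of $\tilde\gamma$ and within $\mu^6$ of $\tilde\tau$. Go from $\tilde v$ along $\tilde\tau$, and then directly to $\tilde w$. Every $\tilde\gamma_q$ separates the ends of this path, and so meets it. Hence every $\tilde\tau_q$ comes within $2\mu^6$ of $\tilde\tau$. By \eqref{eq:radius}, all cells $q\succeq m$ of $z$ follow the guide at distance $\mu^2\le\epsilon^2/400$. The guide is free, so this contradicts Lemma~\ref{lem:lower}.

\paragraph{Case 2.2: There is no such passage.}
Then the connections of $\tau$ are $\mu^6$-clear on the right. By Lemma~\ref{lem:once}, every cusp to the right of $\tilde\gamma$ is more than $\mu^6$ from $\tilde\tau$. Let $Z$ be the set of cells $q\succeq m$ of $z$ that have a pin to the left of $\gamma$. It includes $c$.

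For $q\in Z$, the distance between $\tilde\tau_q$ and $\tilde\tau$ is zero. Otherwise we could choose $\tilde\gamma_q$ and $\tilde\gamma$ disjoint. The left pin of $q$ would put $\tilde\gamma_q$ to the left of $\tilde\gamma$, while $\tilde v$ would put $\tilde\gamma$ to the left of $\tilde\gamma_q$. This is impossible for two disjoint lines that are both oriented by $g$. By \eqref{eq:radius}, every $q\in Z$ therefore $\mu^6$-follows the guide, and so has no pin on the right. Lemma~\ref{lem:lower} shows that $Z$ is not closed.

Suppose that $k\ge2$, and let $p\succeq m$ be a $(k-1)$-cell. If $p$ has a pin on the right, it is a facet of no member of $Z$. Otherwise it has a pin on the left, and every cell of $z$ with facet $p$ is in $Z$. So $Z$ is closed, a contradiction. This completes the proof of (a).

It remains to treat $k=1$, where $c=m'$. If $\varphi<\pi$, then both angles of $c$ are less than $\pi$, since the other is at most $\pi-\epsilon+\eta_1$. Lemma~\ref{lem:sharp}, with a small enough $\eta$, shows that $\tau$ is an embedded closed quasigeodesic with one vertex. It is $\mu^6$-clear on the right, so the first alternative of (b) holds.

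If $\varphi\ge\pi$, then $\tilde\tau$ is a geodesic line that $g$ translates by $H$. Since $Z$ is not closed, it has an odd number of members. The total number of cells of $z$ with facet $m$ is even, so one of them has its pin on the right. Thus $g$ moves some cusp on the right by at most $H$. By \cite[Theorems II.6.8 and II.2.13]{BH}, this cusp lies on a parallel axis of $g$, and the two axes bound a flat strip. The strip has width greater than $\mu^6$. Its interior contains no cusp, because the directions at a cusp contain no circle. So its interior lines project to closed geodesics of length $H$ in $S\setminus V$. These are homotopic to the embedded curve $\gamma$, and hence are embedded, again by the bigon argument. Any connection of $\tau$ gives the second alternative of (b).
\end{proof}

\subsection{Nonconvex Spheres}

A \defn{polyhedral sphere} is any sphere glued from finitely many Euclidean polygons. Chartier and de Mesmay \cite{CdM} extend the definition of a quasigeodesic by requiring both angles to be at least $\pi$ at a vertex of negative curvature. They call a curve \defn{weakly simple} if it is a limit of embedded curves.

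\begin{theorem}\label{thm:nonconvex}
Every polyhedral sphere has three weakly simple closed quasigeodesics in this sense. They pass through at most one, exactly two, and exactly three vertices of positive curvature.
\end{theorem}

\begin{proof}
Let $V$ consist only of the vertices of positive curvature. By Gauss--Bonnet, $n=|V|\ge3$. Scale so that the unit ball around each is a flat cone. Let $\epsilon\le\pi$ be a lower bound for their curvatures. Define $z_k$ using any identification with the plane that puts $V$ in general position, and let $W\ge48$ bound the three heights.

The space $X$ is still CAT(0), and its geodesics have the required angles at the remaining vertices. In Lemma~\ref{lem:approx}, we also smooth those vertices, keeping the curvature nonpositive. The proof above now applies with two changes. First, the arcs in Lemma~\ref{lem:sharp} may pass through the remaining vertices and overlap, so the curve is only weakly simple. Second, we used $k<n$.

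So let $k=n=3$, and take any $3$-cell $c$. Up to isotopy, only one arc joins two given punctures of a thrice-punctured sphere. Hence the two releases of any pin give the same cell. Releasing into an angle at least $\pi$ preserves the height, and releasing into a smaller angle lowers it. At least one of the two angles is less than $\pi$, so both are. As in Lemma~\ref{lem:sharp}, no other passage touches a pin, so $\tau(c)$ is the required curve.
\end{proof}

\section{Real RAM Algorithm}\label{sec:real}

We return to convex polyhedra, each face being given by planar coordinates. The real RAM performs arithmetic, square roots, and comparisons exactly, in unit time. We follow cones from every vertex, split them when they meet vertices, and discard those that become narrow.

\subsection{Listing Clear Connections}

Fix a vertex $u$ and a sequence of $j\ge1$ edges. The directions at $u$ whose geodesics begin by crossing these edges form an open interval, which we call a \defn{cone} of \defn{depth} $j$. After unfolding the faces into the plane, it is the intersection of the angular intervals that the edges subtend at $u$. Appending an edge of the next face gives a \defn{child} cone. Each vertex of the next face that lies strictly inside the cone gives a connection.

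\begin{lemma}\label{lem:wide}
Let $\sigma$ be a connection from $u$, of length at most $W$, that is $\lambda$-clear on one side. In every cone defined by an initial part of its edge sequence, $\sigma$ makes an angle of at least $\lambda/2W$ with the boundary on that side.
\end{lemma}

\begin{proof}
The perpendiculars on the clear side sweep out a flat rectangle of width $\lambda$. An edge that crosses $\sigma$ enters this rectangle and cannot end in it. If it left through a short side, it would pass within distance $\lambda<1$ of an end of $\sigma$. It would then be incident to that end, and so could not cross $\sigma$ in the unfolding. Hence it leaves through the far side. Its endpoint is therefore at least $\lambda$ from the line of $\sigma$, and at most $W+L\le2W$ from $u$.
\end{proof}

For an integer $t$, we build a list $\mathcal L_t$ of connections. It starts with all edges and all diagonals of faces. From each vertex we then explore cones to depth $t$, discarding any cone of angle less than $\arctan(1/t)$, and add every connection found.

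\begin{lemma}\label{lem:list}
The list $\mathcal L_t$ has $O(n^2t^2)$ members and takes $(nt)^{O(1)}$ time to build. For some $t_0=O(W^2/\lambda)$ and all $t\ge t_0$, it contains every connection of length at most $W$ that is $\lambda$-clear on one side.
\end{lemma}

\begin{proof}
Cones of the same depth at the same vertex are disjoint, so we keep $O(t)$ of them. Each has at most $n$ children and gives at most $n$ connections. Angles are compared using dot and cross products. By \cite[Lemma~2.4]{DHK}, a geodesic of length $d=\Omega(\ell)$ crosses $O(dL/\ell^2)$ edges, so depth $O(W^2)$ suffices. By Lemma~\ref{lem:wide}, none of the required cones is discarded.
\end{proof}

\subsection{Full Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, existence and (i)]
Existence is part of Theorem~\ref{thm:clear}. For $t=1,2,4,\dots$, build $\mathcal L_t$ and make two searches.

First, try every choice of one, two, or three members that form a closed curve through that many distinct vertices. A pair may repeat one connection, giving a doubled segment. Accept the curve if all its angles are at most $\pi$ and it has no crossings.

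Second, for each member and each side, start at distance $L/t$ from its midpoint and follow the parallel geodesic through at most $t$ faces. Accept the geodesic if it closes up smoothly without crossing itself or meeting a vertex.

Stop once curves of all three types have been accepted. Every accepted curve is correct. By Theorem~\ref{thm:clear} and Lemma~\ref{lem:list}, we stop by stage $t=O(W^2/\lambda)=(nL/\epsilon\ell)^{O(1)}$. Each stage takes $(nt)^{O(1)}$ time.
\end{proof}

\section{Word RAM Algorithm}\label{sec:word}

To find $Q_2$ and $Q_3$, we never need the sign of a tiny number. The crossing test needs no arithmetic at all.

\begin{lemma}\label{lem:cross}
Whether two connections cross, or one crosses itself, can be decided in polynomial time from their endpoints and edge sequences.
\end{lemma}

\begin{proof}
If one connection is an edge, look for it in the other's sequence. Otherwise, consider each pair of visits to a common face. Follow both connections from there, in both directions, for as long as they cross the same edges. In $X$, the shared faces form a disk. Each lifted connection enters and leaves this disk through known boundary edges or vertices.

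Two distinct lifted connections meet at most once. So they cross in this disk exactly when those four places are distinct and alternate around its boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The coordinates may be given in $\mathbb R^3$ or face by face. At stage $t$, compute planar coordinates for every face with error at most $2^{-t^2}L$. This takes $(bnt)^{O(1)}$ time. Build $\mathcal L_t$ and run the first search on pairs and triples, using interval arithmetic with $O(t^2)$ bits.

Keep a cone only if its angle is certified to be large enough. List a connection only if its endpoint is certified to lie strictly inside its cone. Accept a curve only if its angles are certified to be less than $\pi$ and Lemma~\ref{lem:cross} finds no crossing. The bound on the size of $\mathcal L_t$ still holds, and every accepted curve is exactly a non-self-intersecting closed quasigeodesic.

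Gluing one more face to an unfolding takes a constant number of operations per coordinate, and divides only by a squared edge length. Once $t\ge nL/\ell$, it therefore multiplies errors by at most $t^{O(1)}$. After $t$ faces, the error is at most $t^{O(t)}2^{-t^2}L$. For the curves of Theorem~\ref{thm:clear}(a), Lemma~\ref{lem:wide} applies on both sides, and the angles at the pins are at most $\pi-\lambda$. So once $t$ is a large enough multiple of $W^2/\lambda$, every inequality they require holds with slack $\Omega(\lambda/W)$, and is certified.
\end{proof}

This proof uses only approximations to the input. It therefore also covers coordinates given by constant-size radical expressions, as in \cite{DHK}, with no dependence on the number of distinct roots.

\section{Conclusion}

On a convex polyhedron, the three minimax families of Lyusternik and Schnirelmann produce curves that can be told apart by counting vertices. They leave enough room around themselves to be found by a short search. Several questions are not settled here.

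\begin{open}
Can all three curves be found in time polynomial in $n$ and $\log(L/\epsilon\ell)$?
\end{open}

Our clearance bound comes from the gain of about $\epsilon^2\ell$ in crossing a single vertex. A polynomial algorithm would have to handle nearly flat vertices, and tight clusters of vertices, at many scales at once.

\begin{open}
Can $Q_1$ be found in pseudopolynomial time on the word RAM?
\end{open}

In Case 2.2, the curve lies beside a band that is almost a cylinder. Which side of the band carries the quasigeodesic depends on whether a sum of curvatures exceeds $2\pi$, and we have no useful lower bound on the difference.

\begin{open}
Can the three curves of Theorem~\ref{thm:nonconvex} be found in pseudopolynomial time?
\end{open}

Their arcs may bend at many negatively curved vertices, so they are no longer determined by three connections.

\end{document}
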